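\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title[The fourth order nonlinear Helmholtz equation]{A short existence proof for the fourth order
nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonheure, Casteras and Mandel on the existence, regularity and
farfield behaviour of a nontrivial solution of
$$
 \Delta^2u-\beta\Delta u+\alpha u=\Gamma|u|^{p-2}u\quad\text{in }\R^N
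$$
with periodic $\Gamma$. The linear theory is reduced to one convolution inequality for radial kernels, and
the solution is read off from the weak limit of a maximizing sequence. The proof covers all exponents
$\frac{2(N+1)}{N-1}<p<\frac{2N}{(N-4)_+}$, including those for which $\alpha=0$ and the resolvent is not
bounded from $L^{p'}(\R^N)$ to $L^p(\R^N)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with real-valued solutions of the equation
\begin{equation}\label{eq}\tag{4NHE}
  Lu:=\Delta^2u-\beta\Delta u+\alpha u=\Gamma|u|^{p-2}u\quad\text{in }\R^N.
\end{equation}
It governs the standing waves of the Schr\"odinger equation with mixed dispersion, where the biharmonic term
serves to arrest self-focusing \cite{FIP,KS}. When the symbol of $L$ is positive and $\Gamma=1$, solutions
are obtained by minimization in $H^2(\R^N)$, see \cite{BN}. When the symbol changes sign, solutions are
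expected to decay like $|x|^{(1-N)/2}$, which is too slow for this space.

For the second order Helmholtz equation, Ev\'equoz and Weth \cite{EW} (see \cite{Ev} for $N=2$) solved the
analogous problem by taking the right hand side as the unknown and working in $L^{p'}(\R^N)$, $p'=p/(p-1)$.
Their argument combines the resolvent estimates of Kenig, Ruiz and Sogge \cite{KRS} and Guti\'errez
\cite{Gu}, a nonvanishing theorem and the mountain pass construction. Bonheure, Casteras and Mandel
\cite{BCM} carried this scheme over to \eqref{eq}, and it also underlies the later fourth order results
\cite{CF,CYZZ}. Our aim is to prove the main theorem of \cite{BCM} by simpler means. We always refer to the
arXiv version of that paper, whose hypotheses are:
\begin{itemize}
\item[(A1)] either $\alpha<0$, $N\geq2$, or $\alpha>0$, $\beta<-2\sqrt\alpha$, $N\geq2$, or $\alpha=0$,
  $\beta<0$, $N\geq3$;
\item[(A2)] $\frac{2(N+1)}{N-1}<p<\frac{2N}{(N-4)_+}$, and $\Gamma$ is a $\Z^N$-periodic function in
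  $L^\infty(\R^N)$ with $\inf\Gamma>0$.
\end{itemize}
The upper bound for $p$ is infinite if $N\leq4$. Under (A1) we have
$$
  L=(-\Delta-a_1)(-\Delta-a_2),\qquad a_{1,2}:=\frac{-\beta\pm\sqrt{\beta^2-4\alpha}}2,
$$
where $a_1>\max\{a_2,0\}$, and $a_2=0$ exactly when $\alpha=0$. To describe the farfield, put
$$
  \mathcal U_af(x):=\sqrt{\frac\pi2}\,a^{\frac{N-3}4}\,
  \frac{e^{i(\sqrt a|x|-\frac{N-3}4\pi)}}{|x|^{\frac{N-1}2}}\,\hat f\Big(\sqrt a\frac x{|x|}\Big)
  \quad\text{if }a>0,\qquad
  \mathcal U_0f(x):=\frac1{4\pi|x|}\int_{\R^3}f\,dy\quad\text{if }N=3,
$$
and $\mathcal U_af:=0$ if $a<0$ or if $a=0$, $N\geq4$. The three patterns introduced in \cite{BCM} are then
given by the single formula
$$
  U_f:=\frac{\mathcal U_{a_1}f-\mathcal U_{a_2}f}{a_1-a_2}.
$$

\begin{thm}[{\cite[Theorem 1.1]{BCM}}]\label{main}
Under (A1),(A2), equation \eqref{eq} has a nontrivial solution $u$ which belongs to
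$W^{4,q}(\R^N)\cap C^{3,\theta}(\R^N)$ for all $q\in[p,\infty)$, $\theta\in(0,1)$ and satisfies
\begin{equation}\label{farfield}
  \lim_{R\to\infty}\frac1R\int_{B_R}|u-\Real(U_f)|^2\,dx=0,\qquad\text{where }f:=\Gamma|u|^{p-2}u.
\end{equation}
\end{thm}

Our proof rests on two observations. First, away from frequency zero, the Stein--Tomas theorem improves
Young's inequality for \emph{every} radial kernel (Theorem~\ref{young}). The bound involves only a Lebesgue
norm of the kernel, so we may cut the fundamental solution at any radius or approximate it by test
functions. The resolvent estimate, the nonvanishing property and the farfield estimate then take a few lines
each. Second, the weak limit of a maximizing sequence for the dual quadratic form solves the dual equation,
as one sees by modifying the sequence inside a ball. We thus need no limiting absorption principle, dyadic
decomposition, Lorentz spaces, deformation lemma or Palais--Smale sequences. No result from
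\cite{BCM,Ev,EW,Gu,KRS} is used: apart from the Stein--Tomas theorem we rely on textbook material only.

The proof also closes a gap. If $\alpha=0$ and $\frac{2(N+1)}{N-1}<p<\frac{2N}{N-2}$, the
$(L^{p'},L^p)$-estimate asserted in \cite[Theorem~3.3]{BCM} fails, see Remark~\ref{unbounded}. (In the
journal version, as it is quoted in \cite{CYZZ}, this estimate is restricted to $p\geq\frac{2N}{N-2}$ when
$\alpha=0$.) Theorem~\ref{main} is nevertheless true for these exponents, because the unbounded part of the
resolvent has a favourable sign. We do not know of an earlier proof in this range. The endpoint resolvent
estimates and the pointwise asymptotics of \cite{BCM} are not part of Theorem~\ref{main} and are not treated
here.

Let us indicate where the ingredients come from. The dual formulation is that of \cite{EW}, and the quotient
that we maximize is a known description of the dual ground state level, see for instance \cite{EY}. The
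$L^2$-case of Theorem~\ref{young} is the argument of Fefferman and Stein \cite{Fe}, which is applied to dyadic
pieces of the kernel in \cite{BCM,Gu}. Much deeper bounds for radial convolution operators in terms of their
kernels are proved in \cite{GS,HNS}, and we claim no novelty for the inequality itself. Our treatment of
maximizing sequences is modelled on Brezis and Lieb \cite{BL}. The proof of boundedness is a variant of the
device of Brezis and Kato \cite{BK}, and Lemma~\ref{comparison} uses monotone test functions as in Brezis and
Strauss \cite{BS}. An iteration lowering the Lebesgue exponent occurs in \cite[Section~5]{BCM}, and the
farfield expansion is obtained by density, as in \cite{EW}.

\medskip

We proceed as follows. Section~2 collects the properties of the fundamental solution, and Section~3 contains
the convolution inequality. In Section~4 we construct a solution in $L^p(\R^N)$. Its regularity and the
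expansion \eqref{farfield} are established in Section~5.

\section{Preliminaries}

From now on (A1),(A2) are in force. We write $L^q=L^q(\R^N)$ with norm $\|\cdot\|_q$, $\mathcal S$ for the
Schwartz class, $B_R$ for the ball of radius $R$ about the origin, and
$\hat f(\xi)=(2\pi)^{-N/2}\int f(x)e^{-ix\xi}\,dx$. The letters $c,C$ denote positive constants. We shall
often use Young's inequality in the form $\|k*f\|_p\leq\|k\|_{p/2}\|f\|_{p'}$.

For $a\in\{a_1,a_2\}$ let $g_a$ be the usual radial fundamental solution of $-\Delta-a$. Thus
$g_0=c_N|x|^{2-N}$ is the Newtonian kernel, with $c_3=\frac1{4\pi}$, and
$$
  g_a(x)=\frac i4\Big(\frac{\sqrt a}{2\pi|x|}\Big)^{\frac{N-2}2}H^{(1)}_{\frac{N-2}2}(\sqrt a|x|)
  \quad\text{for }a\neq0,
$$
where $\sqrt a=i\sqrt{|a|}$ if $a<0$. The expansions of the Hankel function \cite[Chapter~9]{AS} give the
following facts. Near the origin, $g_a$ differs from the fundamental solution of $-\Delta$ by
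$O(|x|^{4-N}+|\log|x||)$. At infinity, $g_a$ decays exponentially if $a<0$, while
\begin{equation}\label{asymp}
  g_a(x)=\frac{a^{\frac{N-3}4}}{2(2\pi|x|)^{\frac{N-1}2}}\,
  e^{i(\sqrt a|x|-\frac{N-3}4\pi)}\big(1+O(|x|^{-1})\big)\quad\text{if }a>0.
\end{equation}
Since $a=0$ occurs only for $N\geq3$, we have in all cases
\begin{equation}\label{tail}
  |g_a(x)|\leq C|x|^{\frac{1-N}2}\quad\text{for }|x|\geq1.
\end{equation}
The real radial function
$$
  G:=\frac{\Real(g_{a_1}-g_{a_2})}{a_1-a_2}
$$
satisfies $LG=\delta$. The leading singularities of $g_{a_1}$ and $g_{a_2}$ cancel and $(N-4)p<2N$. Hence, for
every $R>0$,
\begin{equation}\label{G}
  G1_{B_R}\in L^{p/2},\qquad G1_{B_R^c}\in L^\rho\quad\text{for all }\rho>\frac{2N}{N-1},
  \text{ in particular for }\rho=p.
\end{equation}
For $f\in L^{p'}$ the convolution
$$
  \Rr f:=G*f\in L^p+L^\infty
$$
therefore converges absolutely almost everywhere. By Fubini's theorem, $\int w\,\Rr f\,dx=\int f\,\Rr w\,dx$
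whenever $w\in L^{p'}$ has compact support. As $\Rr L\varphi=\varphi$ for $\varphi\in C_c^\infty(\R^N)$, it
follows that $L\Rr f=f$ in the sense of distributions.

Finally, we separate the low frequencies. Fix a radial $\eta\in C_c^\infty(\R^N)$ with $0\leq\eta\leq1$ and
$\eta=1$ near $0$, whose support misses the spheres $|\xi|^2=a_j$ with $a_j>0$. Define $\chi\in\mathcal S$
and the operator $P$ by
$$
  \hat\chi=(2\pi)^{-N/2}\eta,\qquad Pf:=f-\chi*f.
$$
Then $P$ is bounded on every $L^q$, $1\le q\le\infty$. If $a\in\{a_1,a_2\}$ is nonzero, then
$\eta/(|\xi|^2-a)$ is a test function. So $\chi=(-\Delta-a)\chi_a$ with $\chi_a\in\mathcal S$, whence
$g_a*\chi=\chi_a$. For $f\in L^{p'}$ this gives
\begin{equation}\label{split}
  g_a*f=\ell_a*f+h_a*Pf,\qquad\ell_a:=\chi_a+P(g_a1_{B_1})\in L^1,\quad h_a:=g_a1_{B_1^c}\qquad(a\neq0).
\end{equation}

\section{Resolvent estimates}

We use two classical theorems, see \cite{St,To} for the first and \cite[Chapter~XII]{Zy} for the second. The
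first one also gives a meaning to $\hat f$ on spheres, and hence to $U_f$.

\begin{thm}[Stein--Tomas]\label{ST}
If $\frac{2(N+1)}{N-1}\leq r\leq\infty$, then
$\|\hat f(t\,\cdot)\|_{L^2(S^{N-1})}\leq Ct^{-N/r}\|f\|_{r'}$ for all $t>0$ and $f\in L^{r'}$.
\end{thm}

\begin{thm}[Riesz--Thorin]\label{RT}
Let a linear or bilinear operator, defined on simple functions, be bounded between Lebesgue spaces for two
tuples of exponents in $[1,\infty]$. Then it is bounded for every tuple whose vector of reciprocals lies on
the segment joining the two given vectors of reciprocals.
\end{thm}

In the next statement, the case $\frac1q+\frac1r=\frac1\rho$ is Young's inequality.

\begin{thm}\label{young}
Let $2\leq\rho<\infty$ and let $q,r\in[\rho,\infty]$ satisfy
\begin{equation}\label{range}
  \frac1\rho\leq\frac1q+\frac1r\leq\frac{2N}{(N+1)\rho}.
\end{equation}
Then $\|h*Pf\|_q\leq C\|h\|_\rho\|f\|_{r'}$ for all radial $h\in L^\rho$ and all $f\in L^{r'}$.
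\end{thm}

\begin{proof}
Since $r\geq\rho$, the map $(h,f)\mapsto h*Pf$ is continuous from $L^\rho\times L^{r'}$ into some Lebesgue
space by Young's inequality. So it suffices to consider simple functions.

Let first $q=\rho=2$. Then \eqref{range} means $r\geq\frac{2(N+1)}{N-1}$. The function $\hat h$ is radial, and
$1-\eta$ vanishes on some ball $B_{t_0}$. Plancherel's theorem and Theorem~\ref{ST} yield
$$
  \|h*Pf\|_2^2\leq C\int_{t_0}^\infty|\hat h(t)|^2\,\|\hat f(t\,\cdot)\|_{L^2(S^{N-1})}^2\,t^{N-1}\,dt
  \leq C\|h\|_2^2\|f\|_{r'}^2.
$$
Now regard $h$ as a function on $((0,\infty),t^{N-1}dt)$ and interpolate this bilinear estimate, with weight
$2/\rho$, against $\|h*Pf\|_\infty\leq C\|h\|_\infty\|f\|_1$. We obtain the assertion for
$$
  q=\rho,\qquad0\leq\frac1r\leq\frac{N-1}{(N+1)\rho}.
$$
Since $h$ and $\chi$ are even, duality allows us to exchange $q$ and $r$. In the $(\frac1q,\frac1r)$-plane,
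the admissible exponents form the convex hull of these two segments. The linear case of Theorem~\ref{RT}
completes the proof.
\end{proof}

Here is all that the existence proof requires from this section.

\begin{cor}\label{corA}
There is a bounded operator $A:L^{p'}\to L^p$ which is a limit, in operator norm, of convolutions with
Schwartz functions, and which satisfies
\begin{equation}\label{onesided}
  \int_{\R^N}v\,\Rr v\,dx\leq\int_{\R^N}v\,Av\,dx
  \quad\text{for all real }v\in L^{p'}\text{ with compact support}.
\end{equation}
\end{cor}

\begin{proof}
Recall that $g_a*\chi\in\mathcal S$ for $a\neq0$. Hence there is a real $\phi\in\mathcal S$ such that
$G*\chi=\phi$ if $\alpha\neq0$ and $G*\chi=\phi-a_1^{-1}g_0*\chi$ if $\alpha=0$. Put $Av:=\phi*v+G*Pv$. If
$\alpha\neq0$, then $A=\Rr$. If $\alpha=0$, then \eqref{onesided} follows from
$$
  \int_{\R^N}v\,(A-\Rr)v\,dx=\frac1{a_1}\int_{\R^N}\frac{\eta(\xi)}{|\xi|^2}|\hat v(\xi)|^2\,d\xi\geq0.
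$$
Let $\rho:=\frac{Np}{N+1}$, which exceeds $\frac{2N}{N-1}$ by (A2). For $k\in L^{p/2}$ and radial
$h\in L^\rho$, Young's inequality and Theorem~\ref{young} with $q=r=p$ give
$$
  \|(k+h)*Pv\|_p\leq C\big(\|k\|_{p/2}+\|h\|_\rho\big)\|v\|_{p'}.
$$
By \eqref{G}, $G$ is such a sum $k+h$, so $A$ is bounded. It remains to approximate $k$ and $h$ by radial
test functions, and to note that $\psi*Pv=(P\psi)*v$ with $P\psi\in\mathcal S$ for every test function $\psi$.
\end{proof}

\begin{rmq}\label{unbounded}
If $\alpha=0$ and $p<\frac{2N}{N-2}$, then $\Rr$ itself is not bounded from $L^{p'}$ to $L^p$. Indeed, for a
test function $\varphi\neq0$ and $\varphi_\lambda:=\varphi(\cdot/\lambda)$, $\lambda\geq1$, we have
$\|\Rr L\varphi_\lambda\|_p=\|\varphi_\lambda\|_p=c\lambda^{N/p}$ and
$\|L\varphi_\lambda\|_{p'}\leq C\lambda^{N/p'-2}$, whereas $\frac Np>\frac N{p'}-2$.
\end{rmq}

\section{Existence of solutions via dual maximization}

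In this section all functions are real-valued. We begin with local compactness.

\begin{lem}\label{compact}
For every ball $B$, the operator $\Rr:L^{p'}\to L^p(B)$ is compact.
\end{lem}

\begin{proof}
Young's and H\"older's inequalities give
$\|(k+h)*v\|_{L^p(B)}\leq(\|k\|_{p/2}+|B|^{1/p}\|h\|_p)\|v\|_{p'}$. By \eqref{G}, our operator is therefore a
norm limit of convolutions with test functions. These are compact from $L^{p'}$ to $L^p(B)$ by the
Arzel\`a--Ascoli theorem.
\end{proof}

\begin{thm}\label{existence}
There is a function $u\in L^p\setminus\{0\}$ such that $u=\Rr(\Gamma|u|^{p-2}u)$.
\end{thm}

\begin{proof}
We consider
$$
  Q(v):=\int_{\R^N}v\,\Rr v\,dx,\qquad I(v):=\int_{\R^N}\Gamma^{1-p'}|v|^{p'}\,dx,
$$
and let $m$ be the supremum of $Q(v)$ over all compactly supported $v\in L^{p'}$ with $I(v)=1$. By
Corollary~\ref{corA} we have $m<\infty$. Moreover $m>0$, because
$Q(L\varphi)=\int(|\Delta\varphi|^2+\beta|\nabla\varphi|^2+\alpha\varphi^2)\,dx$ is positive for
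$\varphi=\varphi_0(\lambda\,\cdot)$ with a test function $\varphi_0\neq0$ and $\lambda$ large. Let $(v_n)$ be
a maximizing sequence. It is bounded in $L^{p'}$.

\medskip

We first produce a nonzero weak limit. By \eqref{onesided}, $\liminf\|Av_n\|_p>0$. Approximating $A$, we find
$\psi\in\mathcal S$ with $\liminf\|\psi*v_n\|_p>0$. Since
$$
  \|\psi*v_n\|_p^p\leq\|\psi*v_n\|_\infty^{p-p'}\|\psi*v_n\|_{p'}^{p'}\leq C\|\psi*v_n\|_\infty^{p-p'},
$$
there are points $x_n$ with $|(\psi*v_n)(x_n)|\geq c>0$ for large $n$. Both $Q$ and $I$ are invariant under
$\Z^N$-translations, so we may assume $x_n\in[0,1]^N$. Along a subsequence, $x_n\to x_0$ and
$v_n\rightharpoonup v$ in $L^{p'}$. Then $|(\psi*v)(x_0)|\geq c$, and so $v\neq0$.

\medskip

Next we derive the equation for $v$. Let $\varphi$ be a test function supported in a ball $B$, let $t\in\R$,
and define the compactly supported functions
$$
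  w_n:=(v+t\varphi)1_B+v_n1_{B^c}.
$$
Then $w_n\rightharpoonup v+t\varphi$. The symmetry of $\Rr$ and Lemma~\ref{compact} give
$$
  Q(w_n)-Q(v_n)=\int_B(w_n-v_n)\,\Rr(w_n+v_n)\,dx\longrightarrow
  2t\int_{\R^N}\varphi\,\Rr v\,dx+t^2Q(\varphi).
$$
Furthermore $I(w_n)=1+I((v+t\varphi)1_B)-I(v_n1_B)$, so weak lower semicontinuity yields
$\limsup I(w_n)\leq1+I(v+t\varphi)-I(v)$. Passing to the limit in $Q(w_n)\leq mI(w_n)^{2/p'}$, we get
$$
  m+2t\int_{\R^N}\varphi\,\Rr v\,dx+t^2Q(\varphi)\leq m\big(1+I(v+t\varphi)-I(v)\big)^{2/p'}
  \quad\text{for all }t\in\R.
$$
The two sides agree at $t=0$, hence so do their derivatives at $t=0$. As $\varphi$ is arbitrary, this means
$\Rr v=m\Gamma^{1-p'}|v|^{p'-2}v$. For $f:=m^{-1/(2-p')}v$ we conclude that
$u:=\Rr f=\Gamma^{1-p'}|f|^{p'-2}f$. Thus $u\in L^p\setminus\{0\}$ and $f=\Gamma|u|^{p-2}u$.
\end{proof}

\section{Qualitative properties of solutions}

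Throughout this section, $u\in L^p$ is a real function with $u=\Rr f$, where
$f:=\Gamma|u|^{p-2}u\in L^{p'}$. In particular, $Lu=f$ in the sense of distributions.

\subsection{Regularity}

\begin{thm}\label{regularity}
We have $u\in L^\infty\cap W^{4,q}(\R^N)\cap C^{3,\theta}(\R^N)$ for all $q\in[p,\infty)$, $\theta\in(0,1)$.
\end{thm}

\begin{proof}
Let $V:=\Gamma|u|^{p-2}\in L^{p/(p-2)}$. By \eqref{G} we can choose $\eps>0$ so small that $k:=G1_{B_\eps}$
satisfies $\|k\|_{p/2}\|V\|_{p/(p-2)}\leq\frac12$. By Young's and H\"older's inequalities, the operator
$Tw:=k*(Vw)$ has norm at most $\frac12$ both on $L^p$ and on $L^\infty$. We have $u=Tu+b$, where $b:=(G-k)*f$
is bounded because $G-k\in L^p$. Hence
$$
  u=T^nu+\sum_{j=0}^{n-1}T^jb.
$$
The first term tends to $0$ in $L^p$ and the sum is bounded by $2\|b\|_\infty$. So $u\in L^\infty$.

Now take $\mu$ so large that the symbol $M(\xi)$ of $L+\mu$ is positive. For $q\in[p,\infty)$ we have
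$(L+\mu)u=f+\mu u\in L^q$. The functions $\xi^\nu/M(\xi)$, $|\nu|\leq4$, are $L^q$-multipliers by Mikhlin's
theorem, so $u\in W^{4,q}(\R^N)$. Morrey's embedding gives $u\in C^{3,\theta}(\R^N)$.
\end{proof}

\subsection{Decay and farfield}

We now know that $f\in L^{p'}\cap L^\infty$. Since $g_a\in L^1+L^p$, the functions $g_{a_1}*f$ and
$g_{a_2}*f$ are bounded. Our next goal is to show that $f\in L^{s_0}$, where
$$
  s_0:=\max\Big\{1,\frac{2N}{N+3}\Big\}.
$$
For $\alpha=0$ this requires control of the Newtonian part of $u$, and once more its sign helps.

\begin{lem}\label{comparison}
If $\alpha=0$ and $g_{a_1}*f\in L^q$ for some $q\in[p-1,\infty)$, then $u\in L^q$.
\end{lem}

\begin{proof}
Write $u=w-z$ with $w:=a_1^{-1}\Real(g_{a_1}*f)\in L^q$ and $z:=a_1^{-1}g_0*f$. Both $g_0$ and $\nabla g_0$
lie in $L^t+L^p$ for $t>1$ close to $1$, and $f\in L^{t'}\cap L^{p'}$. So $z$ is of class $C^1$ and tends to
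$0$ at infinity. Where $z\neq0$, we have
\begin{equation}\label{pointwise}
  f\,|z|^{q-p}z+c|z|^q\leq C|w|^q\qquad\text{with }c:=2^{1-p}\inf\Gamma.
\end{equation}
Indeed, if $|z|\geq2|w|$, then $u$ and $z$ have opposite signs and $|u|\geq|z|/2$, so the left hand side is
nonpositive. Otherwise $|z|\leq2|w|$ and $|u|\leq3|w|$, and we use $q-p+1\geq0$.

Let $\zeta:\R\to[0,1]$ be smooth, even and nondecreasing on $[0,\infty)$, with $\zeta=0$ near $0$ and
$\zeta=1$ outside $[-1,1]$. The function $F(y):=|y|^{q-p}y\,\zeta(y/\eps)$ is smooth and nondecreasing, and
$F(z)\in C_c^1(\R^N)$. Testing $-a_1\Delta z=f$ with $F(z)$ gives
$\int fF(z)\,dx=a_1\int F'(z)|\nabla z|^2\,dx\geq0$. So if we multiply \eqref{pointwise} by $\zeta(z/\eps)$
and integrate, we find $c\int|z|^q\zeta(z/\eps)\,dx\leq C\|w\|_q^q$. Letting $\eps\to0$ shows $z\in L^q$.
\end{proof}

\begin{prop}\label{decay}
We have $f\in L^{s_0}$.
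\end{prop}

\begin{proof}
Since $p>\frac{2(N+1)}{N-1}$, we can fix $\rho$ with
$$
  \frac{2N}{N-1}<\rho<\min\Big\{\frac{Np}{N+1},\frac{2N(p-1)}{N+3}\Big\}.
$$
Then $\frac{2N}{(N+1)\rho}=\frac2p+\eps$ with $\eps>0$. Suppose that $f\in L^s$ for some $s\in[1,p']$, and put
$$
  \frac1q:=\min\Big\{\frac1\rho,\ \frac2p+\eps-\frac1{s'}\Big\}>0.
$$
Theorem~\ref{young} applies to $q$ and $r=s'\geq p$. Since $f\in L^q$ and $h_a\in L^\rho$ by \eqref{tail},
formula \eqref{split} shows that $g_a*f\in L^q\cap L^\infty$ for nonzero $a\in\{a_1,a_2\}$. Therefore
$u\in L^{\max\{q,p-1\}}$, directly if $\alpha\neq0$ and by Lemma~\ref{comparison} if $\alpha=0$. In view of
$$
  (p-1)\Big(\frac2p-\frac1{s'}\Big)=\frac1s+(p-2)\Big(\frac1p-\frac1{s'}\Big)\geq\frac1s,
$$
we obtain $f\in L^{\tilde s}$ with
$$
  \frac1{\tilde s}=\min\Big\{1,\frac{p-1}q\Big\}\geq\min\Big\{\frac1{s_0},\frac1s+\eps\Big\}.
$$
Starting from $s=p'$, we reach an exponent $s\leq s_0$ in finitely many steps. As $f$ is bounded, the claim
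follows.
\end{proof}

It remains to prove a linear statement. We use the seminorm
$$
  [w]:=\limsup_{R\to\infty}R^{-1/2}\|w\|_{L^2(B_R)}.
$$
It vanishes on $L^2$, and also on every $w\in L^2_{loc}(\R^N)$ that is $o(|x|^{(1-N)/2})$ at infinity.

\begin{prop}\label{linear}
If $a\in\{a_1,a_2\}$ and $v\in L^{s_0}\cap L^2$, then $[g_a*v-\mathcal U_av]=0$.
\end{prop}

\begin{proof}
If $a<0$, then $g_a*v\in L^2$ and there is nothing to prove. So let $a\geq0$, and suppose first that $v$ is a
test function. As $|x|\to\infty$, we have $|x-y|=|x|-\frac x{|x|}\cdot y+O(|x|^{-1})$ uniformly for $y$ in the
support of $v$. Inserting this into \eqref{asymp}, or into the formula for $g_0$, gives
$g_a*v-\mathcal U_av=o(|x|^{(1-N)/2})$, which proves the claim for such $v$. By density it now suffices to
show that
\begin{equation}\label{bound}
  [\mathcal U_av]+[g_a*v]\leq C\|v\|_{s_0}\quad\text{for all }v\in L^{s_0}\cap L^2.
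\end{equation}
The bound for $\mathcal U_av$ follows by integration in polar coordinates, using Theorem~\ref{ST} if $a>0$ and
$s_0=1$ if $a=0$, $N=3$. To estimate $g_a*v$ on $B_R$, we cut the kernel at $|x|=R\geq1$.

Let $a>0$. Since $\frac1{s_0'}=\frac{(N-3)_+}{2N}<\frac{(N-1)^2}{2N(N+1)}$, there is
$\rho\in(\frac{2N}{N-1},\infty)$ with $\frac1{s_0'}\leq\frac{N-1}{(N+1)\rho}$. In particular
$h_a\in L^{s_0'}$, so $g_a*v$ is well defined and \eqref{split} holds for $v$. The term $\ell_a*v$ lies in
$L^2$. For the other term we use H\"older's inequality, then Theorem~\ref{young} with $r=s_0'$ and kernels in
$L^2$ and $L^\rho$, and finally \eqref{tail}:
\begin{align*}
  \|h_a*Pv\|_{L^2(B_R)}
  &\leq\|(h_a1_{B_R})*Pv\|_2+CR^{\frac N2-\frac N\rho}\|(h_a1_{B_R^c})*Pv\|_\rho\\
  &\leq C\big(\|h_a1_{B_R}\|_2+R^{\frac N2-\frac N\rho}\|h_a1_{B_R^c}\|_\rho\big)\|v\|_{s_0}
  \leq CR^{1/2}\|v\|_{s_0}.
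\end{align*}
If $a=0$, then $N\geq3$ and $s_0=\frac{2N}{N+3}$, and Young's and H\"older's inequalities suffice:
$$
  \|g_0*v\|_{L^2(B_R)}\leq\big(\|g_01_{B_R}\|_{\frac{2N}{2N-3}}+CR^{\frac N2}\|g_01_{B_R^c}\|_{s_0'}\big)
  \|v\|_{s_0}\leq CR^{1/2}\|v\|_{s_0}.
$$
This proves \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be given by Theorem~\ref{existence}. By Theorem~\ref{regularity} it has the stated regularity, so it
is a strong solution of \eqref{eq}. By Proposition~\ref{decay}, the bounded real function $f$ lies in
$L^{s_0}\cap L^2$. In particular $f\in L^1$ if $N=3$, and $U_f$ is well defined in every case. Finally,
$$
  u-\Real(U_f)=\frac1{a_1-a_2}\Real\big((g_{a_1}*f-\mathcal U_{a_1}f)-(g_{a_2}*f-\mathcal U_{a_2}f)\big),
$$
so \eqref{farfield} follows from Proposition~\ref{linear}.
\end{proof}

\end{document}
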